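\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Fb}{\overline{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\newcommand{\SL}[2]{\mathrm{SL}({#1},{#2})}
\newcommand{\PSL}[2]{\mathrm{PSL}({#1},{#2})}

\title[A pole at a Seifert surface]{The leading coefficient of the torsion polynomial can have a pole at a Seifert surface}
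\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We disprove the conjecture of Dunfield, Friedl and Jackson that the leading coefficient of the torsion polynomial of a knot is finite at every ideal point giving a Seifert surface. It fails on the canonical components of infinitely many hyperbolic periodic knots, with poles of arbitrarily large order. We also prove a bound on the order of such a pole, which our examples attain.
\end{abstract}
\maketitle

\section{Introduction}

The twisted Alexander polynomials of a knot $K \subseteq S^3$ vary algebraically over its $\SL{2}{\C}$ character variety $X(K)$. For an irreducible curve $X_0 \subseteq X(K)$ containing an irreducible character, Dunfield, Friedl and Jackson \cite{DFJ} assembled them into one symmetric Laurent polynomial $\T_K^{X_0}(t)$ with coefficients in $\C[X_0]$, the \emph{torsion polynomial} of $X_0$. Its degree, meaning the difference between its extreme exponents, is at most $4g(K)-2$. Its leading coefficient is $1$ when $K$ is fibered, and has been studied as a test for fibering; see for example \cite{KM12, KM26}. The case of most interest is when $K$ is hyperbolic and $X_0$ is a \emph{canonical component}, that is, a component containing the character of a lift of the holonomy representation.

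The poles of the coefficients lie at the ideal points of $X_0$, and these have a topological meaning \cite{CS}. By Tsen's theorem, $X_0$ has a tautological representation $\pi_1(S^3 \setminus K) \to \SL{2}{\C(X_0)}$, so an ideal point $x$ determines an action of the knot group on the Bruhat--Tits tree of the valuation $\ord_x$. We say that $x$ \emph{gives} an essential surface $F$ \emph{with multiplicity} $k$ if there is an equivariant map from the universal cover of the knot exterior to this tree for which the preimage of the midpoints of the edges covers $k$ parallel copies of $F$. For a Seifert surface $k$ is even, because $\mathrm{SL}(2)$ preserves the bipartition of the tree. The following link between ideal points and torsion was proposed in \cite[Conjecture 8.9]{DFJ}; see also \cite{Kit14}.

\begin{conj*}[Dunfield--Friedl--Jackson]
If an ideal point $x$ of $X_0$ gives a Seifert surface of $K$, then the leading coefficient of $\T_K^{X_0}$ has a finite value at $x$.
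\end{conj*}

Kitayama \cite{Kit14} proved this when the surface has minimal genus and $\T_K^{X_0}$ has degree $4g(K)-2$, and he extended that result to other $3$-manifolds in \cite{Kit15}. To our knowledge the general case has remained open. One difficulty in testing it is that canonical components are hard to describe for complicated knots.

We get around this with an idea from Boyle and Rouse's work on freely $2$-periodic knots \cite{BR}. A canonical component of a symmetric knot is the image of a curve of characters of the quotient, and along this curve the torsion polynomial factors into polynomials computed in the quotient, as in \cite{HLN}. We apply this to a sequence of periodic knots which all come from the same two-component link, so that one calculation serves for all of them.

\begin{thm} \label{thm:main}
For odd $n \geq 3$, let $K_n$ be the Montesinos knot whose $2n$ rational tangles are alternately $1/3$ and $-2/5$. Then $K_n$ is hyperbolic and has genus $(3n-1)/2$. For all but finitely many $n$, a canonical component $X_0$ of $X(K_n)$ has an ideal point $x$ with the following properties.
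\begin{enumerate}[label={(\arabic*)}]
\item The point $x$ gives an incompressible Seifert surface of genus $(5n-5)/2$, with multiplicity $2$.
\item The polynomial $\T_{K_n}^{X_0}$ has degree $4g(K_n)-2$, and its leading coefficient has a pole of order $2n-4$ at $x$.
\end{enumerate}
\end{thm}

In particular the conjecture is false, even for canonical components. Since the degree hypothesis in Kitayama's theorem holds for these knots, his minimal genus hypothesis cannot be dropped.

\begin{rem}
We find the ideal point on some curve in $X(K_n)$ for every odd $n \geq 3$. Finitely many $n$ are discarded only when we use Bertini's theorem to identify this curve with a canonical component, and we do not determine which values these are.
\end{rem}

\begin{rem}
Characters of periodic knots were obtained from those of the quotient link, by fixing the trace of a meridian of the axis, in \cite{HLM}; see also \cite{PP}. Our Seifert surface is of the kind described by Hatcher and Oertel \cite{HO}, although we do not use their classification.
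\end{rem}

The order of the pole in Theorem \ref{thm:main} is twice the amount by which the surface fails to have minimal genus. Our second theorem explains this, and can be read as a corrected form of the conjecture.

\begin{thm} \label{thm:bound}
Let $K \subseteq S^3$ be a knot, and let $X_0 \subseteq X(K)$ be an irreducible curve containing an irreducible character. Suppose that an ideal point $x$ of $X_0$ gives a Seifert surface $F$ with multiplicity $k$. If $|i| \leq 2g(F)-1$, then the coefficient of $t^i$ in $\T_K^{X_0}$ has at $x$ a pole of order at most
\[
\frac{k}{2}\big(2g(F) - 1 - |i|\big).
\]
\end{thm}

The case $i = 2g(F)-1$ is Kitayama's theorem. In Example \ref{ex:sharp} we see that the leading coefficients in Theorem \ref{thm:main} attain the bound.

\subsection{Questions} The proofs leave two things undecided.
\begin{enumerate}
\item Does Theorem \ref{thm:main} hold for every odd $n \geq 3$?
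\item Is there a topological condition on $F$ which guarantees that the leading coefficient attains the bound in Theorem \ref{thm:bound}?
\end{enumerate}

\section{Proof of Theorem \ref{thm:main}} \label{sec:main}

\begin{notn}
Throughout this section $n \geq 3$ is odd. For $e = 1,2$, let $T_e$ be the tangle in a ball $B_e$ obtained from the horizontal $2$-braid $\sigma^e$ by adding a full twist to its two lower ends, in the direction that keeps the diagram alternating. Thus $T_1$ and $T_2$ are the rational tangles $1/3$ and $2/5$.

Gluing $B_1$ to $B_2$ by the identity map of their boundary sphere $\Sigma$ produces a knot $\Kb \subseteq S^3$, which is the closure of the sum of $T_1$ and the mirror image of $T_2$. Let $A \subseteq \Sigma$ be the vertical circle separating the two left endpoints from the two right endpoints. Every string runs from one side to the other, and $\Kb$ has linking number $2$ with $A$. The knot $K_n$ is the preimage of $\Kb$ in the $n$-fold cyclic cover of $S^3$ branched over $A$.

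We write $M_n$ for the exterior of $K_n$, $N$ for the exterior of $\Kb \cup A$, and $\Gamma = \pi_1(N)$. The surface $\Sigma \cap N$ consists of two pairs of pants, which we call the left and right \emph{pages}. They cut $N$ into genus two handlebodies $H_e \subseteq B_e$. Finally, $\phi, \psi \colon \Gamma \to \Z$ are the linking numbers with $\Kb$ and $A$ respectively.
\end{notn}

\begin{lem} \label{lem:presentation}
Define words in $x_1,y_1,x_2,y_2$ by
\begin{gather*}
g_1 = y_1x_1^{-1}, \qquad g_2 = y_2x_2y_2^{-1}x_2^{-1},\\
\mu_e = x_e, \qquad \nu_e = g_ey_eg_e^{-1}, \qquad \mu_e' = x_eg_e, \qquad \nu_e' = y_eg_e^{-1}.
\end{gather*}
Then $N$ is homotopy equivalent to the $2$-complex of the presentation
\[
\Gamma = \langle x_1,y_1,x_2,y_2,\alpha \mid \mu_1' = \mu_2',\ \nu_1' = \nu_2',\ \alpha\mu_1\alpha^{-1} = \mu_2,\ \alpha\nu_1\alpha^{-1} = \nu_2 \rangle.
\]
Here $x_e$ and $y_e$ are positive meridians of $\Kb$, the element $\alpha$ is a meridian of $A$, and $c = \mu_e\nu_e = \mu_e'\nu_e'$ is a longitude of $A$.
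\end{lem}

\begin{proof}
The group $\pi_1(H_e)$ is free on the upper and lower meridians $x_e, y_e$ at the left end of the braid. A crossing $\sigma$ replaces a pair of meridians $(x,y)$ by $(xyx^{-1},x)$, so the meridians at the right end of the braid are $x_eg_e$ and $g_e^{-1}y_e$. The curve surrounding the two lower ends represents $g_e$, and the full twist conjugates both lower meridians by $g_e$. (Conjugating by $g_e^{-1}$ is the other twist, which for $e=1$ gives a tangle with one crossing.) Hence the left page of $H_e$ has generators $\mu_e,\nu_e$ and the right page has generators $\mu_e',\nu_e'$. Now glue $H_1$ to $H_2$ along the two pages, with base points near $A$. The loop passing through both pages is a meridian of $A$.
\end{proof}

Note that each of $\mu_e,\nu_e,\mu_e',\nu_e'$ is conjugate to $x_e$ or $y_e$ in the free group. If a representation $\rho \colon \Gamma \to \mathrm{SL}(2)$ has $\rho(\alpha)^n = I$, then its restriction to the kernel of $\psi \bmod n$ descends to $\pi_1(M_n)$. We call the result the \emph{pullback} of $\rho$.

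\begin{lem} \label{lem:traces}
Suppose that $x_e$ and $y_e$ are matrices in $\SL{2}{\C}$ of trace $s$. Put $\eta_e = \tr(x_e^{-1}y_e)$ and $u_e = s^2 - \eta_e$. Then the traces $v_e = \tr(\mu_e^{-1}\mu_e')$, $r_e = \tr(\mu_e^{-1}\nu_e')$ and $w_e = \tr(\mu_e\nu_e)$ are
\begin{align*}
v_1 &= \eta_1, & r_1 &= 2s^2 - u_1v_1 - 2, & w_1 &= 2 + (u_1-2)(\eta_1-1)^2,\\
v_2 &= 2s^2 - u_2\eta_2 - 2, & r_2 &= 2s^2 - u_2v_2 - \eta_2, & w_2 &= 2 + (u_2-2)(v_2+1-\eta_2)^2.
\end{align*}
\end{lem}

\begin{proof}
We drop the subscripts. We have $u = \tr(xy)$ and $v = \tr g$, which gives $v_1$, and also $v_2$ by the formula for the trace of a commutator. The matrices $xg$ and $g^{-1}y$ have trace $s$. Applying
\[
\tr(UVW) + \tr(UWV) = \tr U \tr(VW) + \tr V \tr(UW) + \tr W \tr(UV) - \tr U \tr V \tr W
\]
to $x^{-1}, y, g^{-1}$ gives $r + \tr(x^{-1}g^{-1}y) = 2s^2 - uv$. Since $g^{-1}y$ is $x$ when $e=1$ and $xyx^{-1}$ when $e=2$, the formulas for $r_e$ follow. Finally, substituting $vI - g^{-1}$ for the factor $g$ in $xgyg^{-1}$ gives
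\[
w = v(s^2 - r) - \big(s^2(v-1) - \eta\big) = 2s^2 - vr - u,
\]
which expands to the stated formulas.
\end{proof}

Regard $v_e,r_e,w_e$ as polynomials in $s$ and $\eta_e$, and define a surface
\[
Y = \big\{(s,\eta_1,\eta_2,\lambda) \in \C^3 \times \C^* \ :\ \lambda + \lambda^{-1} = w_1 = w_2 \notin \{2,\,-2,\,s^2-2\} \big\}.
\]
On $Y$ we use the regular functions
\begin{equation} \label{eq:chi}
D = \frac{s^2\lambda}{(\lambda+1)^2}, \qquad \chi_e = \frac{\lambda(v_e - 2D) + r_e - 2D}{(1-D)(\lambda-\lambda^{-1})},
\end{equation}
noting that $D \neq 1$. For $\chi \neq 0$ we put
\[
E(\chi) = \begin{pmatrix} s\lambda/(\lambda+1) & \chi^{-1} \\ (D-1)\chi & s/(\lambda+1) \end{pmatrix} \in \SL{2}{\C}.
\]

\begin{lem} \label{lem:normalForm}
The functions $\chi_e$ do not vanish on $Y$. Let $\zeta = \chi_1/\chi_2$. For each point of $Y$ and each square root $a$ of $\zeta$, there is a unique representation $\rho \colon \Gamma \to \SL{2}{\C}$ with
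\begin{equation} \label{eq:rho}
\rho(c) = \diag(\lambda,\lambda^{-1}), \qquad \rho(\mu_e') = E(1), \qquad \rho(\mu_e) = E(\chi_e), \qquad \rho(\alpha) = \diag(a,a^{-1}).
\end{equation}
It is irreducible on each page and satisfies $\tr\rho(x_e^{-1}y_e) = \eta_e$. Conversely, a representation for which all of the $x_e,y_e$ have trace $s$ and $\tr\rho(c) \notin \{2,-2,s^2-2\}$ is conjugate to one of these.
\end{lem}

\begin{proof}
Given a point of $Y$, choose matrices $x_e,y_e$ of trace $s$ with $\tr(x_e^{-1}y_e) = \eta_e$, and conjugate them so that $\mu_e\nu_e$ is $C = \diag(\lambda,\lambda^{-1})$. A matrix $U \in \SL{2}{\C}$ with $\tr U = \tr(U^{-1}C) = s$ has the same diagonal entries as $E(1)$. Their product is $D \neq 1$, so $U = E(\chi)$ for some $\chi \neq 0$. This applies to $\mu_e$ and $\mu_e'$. After a diagonal conjugation we have $\mu_e' = E(1)$ and $\mu_e = E(\chi)$. Then $\nu_e' = E(1)^{-1}C$, and so
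\begin{equation} \label{eq:vr}
v_e = 2D + (1-D)(\chi + \chi^{-1}), \qquad r_e = 2D - (1-D)(\lambda^{-1}\chi + \lambda\chi^{-1}).
\end{equation}
Solving these equations gives $\chi = \chi_e$. The first two relations of $\Gamma$ now hold. The last two hold for a matrix $\rho(\alpha)$ exactly when it is $\diag(a,a^{-1})$ with $a^2 = \chi_1/\chi_2$, because it must commute with $C$, and conjugation by $\diag(a,a^{-1})$ takes $E(\chi)$ to $E(a^{-2}\chi)$. The same argument proves the converse. The representation is unique because $c,\mu_e,\mu_e'$ generate $\pi_1(H_e)$, and it is irreducible on the pages because $E(\chi)$ shares no eigenvector with $C$.
\end{proof}

\begin{lem} \label{lem:branch}
Let $Y(\zeta_0) \subseteq Y$ be the fiber $\zeta = \zeta_0$.
\begin{enumerate}[label={(\arabic*)}]
\item If $\zeta_0 \notin \{0,1,-1\}$, then $Y(\zeta_0)$ has a branch at infinity, parametrized by $\eps = 1/s$, along which the orders of vanishing in $\eps$ are
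\[
\ord \eta_1 = \ord\chi_1 = \ord\chi_2 = -2, \qquad \ord\eta_2 \geq 0, \qquad \ord\lambda = -6, \qquad \ord D = 4.
\]
\item For all but finitely many $\zeta_0$, the fiber $Y(\zeta_0)$ is an irreducible curve.
\end{enumerate}
\end{lem}

\begin{proof}
In the coordinates $\eps = 1/s$, $\xi = \eps^2\eta_1$, $\eta_2$ and $\Lambda = \eps^6\lambda$, the equations of $Y$ become
\[
\Lambda + \eps^{12}\Lambda^{-1} - 2\eps^6 = (1-\xi-2\eps^2)(\xi-\eps^2)^2 = \big(1-(\eta_2+2)\eps^2\big)\big(2-\eta_2+(\eta_2^2-\eta_2-1)\eps^2\big)^2.
\]
Allowing $\eps = 0$ while keeping $\Lambda \neq 0$ adds to $Y$ the curve
\[
Z = \big\{\Lambda = (1-\xi)\xi^2 = (2-\eta_2)^2 \neq 0\big\}.
\]
The function $\theta = (2-\eta_2)/\xi$ identifies $Z$ with $\C \setminus \{0,1,-1\}$, and $\xi = 1-\theta^2$ on $Z$. Since $\eta_2 \neq 2$ on $Z$, the implicit function theorem solves the equations for $\Lambda$ and $\eta_2$ in terms of $\eps$ and $\xi$. Thus $Y \cup Z$ is smooth along $Z$, with local coordinates $\eps$ and $\theta$.

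By Lemma \ref{lem:traces}, the functions $\eps^2v_1$ and $\eps^2v_2$ restrict to $\xi$ and $2-\eta_2$ on $Z$, and each $\eps^4r_e$ is regular along $Z$. As $\lambda$ has a pole of order $6$ and $D$ has a zero of order $4$, equation \eqref{eq:chi} shows that $\chi_e/v_e = 1$ on $Z$. Therefore $\zeta$ is regular along $Z$ and
\begin{equation} \label{eq:zetaZ}
\zeta|_Z = \theta^{-1}.
\end{equation}
So $\eps$ and $\zeta$ are also local coordinates at every point of $Z$, which proves (1).

For (2), we first show that $Y$ is irreducible. Up to sign, $w_1$ and $w_2$ are monic of degrees $3$ and $5$ in $\eta_1$ and $\eta_2$. Hence $Y$ is finite and flat of degree $15$ over an open subset of the $(s,\lambda)$-plane, and each component dominates this subset. The function field of a component is a finite extension of $\C(s,\lambda)$. Extend to it the valuation with $1/\lambda$ as uniformizer. Then $\eta_1$ and $\eta_2$ have valuations $-1/3$ and $-1/5$, so the extension has degree at least $15$. Thus there is only one component.

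Now $Z$ defines a valuation on $\C(Y)$ with residue field $\C(\theta)$. By \eqref{eq:zetaZ}, this valuation is trivial on $\C(\zeta)$, and $\C(\zeta)$ maps onto the residue field. The algebraic closure of $\C(\zeta)$ in $\C(Y)$ also embeds in the residue field, so it equals $\C(\zeta)$. Bertini's theorem \cite[\S II.6.3]{Sha} says that under this condition the general fiber of $\zeta$ is irreducible.
\end{proof}

Let $\zeta_0$ be a primitive $n$th root of unity, and let $a$ be its unique square root with $a^n = 1$. Pulling back the representations \eqref{eq:rho} gives a regular map
\[
\widehat{p} \colon Y(\zeta_0) \to X(K_n).
\]
The branch of Lemma \ref{lem:branch} gives a representation $\rho_\eps \colon \Gamma \to \SL{2}{\C((\eps))}$, and we use the same symbol for its pullback.

\begin{prop} \label{prop:canonical}
The knot $K_n$ is hyperbolic. For all but finitely many odd $n$, there is a primitive $n$th root of unity $\zeta_n$ such that $Y(\zeta_n)$ is irreducible and the closure of $\widehat{p}\big(Y(\zeta_n)\big)$ is a canonical component of $X(K_n)$.
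\end{prop}

\begin{proof}
A Montesinos knot with at least four non-integral tangles is hyperbolic \cite{Oer, BS}. By the orbifold theorem \cite{BP}, the rotation of order $n$ is an isometry of a complete hyperbolic metric on $S^3 \setminus K_n$. The holonomy of the quotient orbifold is then a representation $\Gamma \to \PSL{2}{\C}$ in which $\alpha$ is elliptic of order $n$ and the $x_e,y_e$ are parabolic. Lift $x_e,y_e$ to matrices of trace $2$, and, using that $n$ is odd, lift $\alpha$ to a matrix of order $n$. Each relation in Lemma \ref{lem:presentation} equates two matrices of trace $2$, so it still holds. This gives $\rho \colon \Gamma \to \SL{2}{\C}$ whose pullback is a lift of the holonomy of $K_n$.

The element $c$ is nontrivial in $\pi_1(M_n)$ because $\phi(c) = 2$. Its holonomy commutes with an elliptic element, so it is not parabolic. Hence $\tr\rho(c) \neq \pm 2$. Since $s = 2$, Lemma \ref{lem:normalForm} shows that $\rho$ comes from a point of $Y(\zeta_n)$ for some primitive $n$th root of unity $\zeta_n$.

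The numbers $\zeta_n$ are distinct, so $Y(\zeta_n)$ is irreducible for all but finitely many $n$ by Lemma \ref{lem:branch}. The trace $s$ of a meridian is not constant on it. The closure of its image is therefore an irreducible curve through a discrete faithful character. Canonical components of knots are curves (see e.g., \cite[\S 1]{DFJ}), so this closure is a canonical component.
\end{proof}

\begin{prop} \label{prop:torsion}
For every odd $n \geq 3$ and every primitive $n$th root of unity $\zeta_0$, the torsion polynomial of $K_n$ associated to $\rho_\eps$ has degree $6n-4$. Its leading coefficient has a pole of order $2n-4$ at $\eps = 0$.
\end{prop}

\begin{proof}
We write $\doteq$ for equality up to a root of unity times a power of $t$, and we omit $\rho_\eps$ from the notation for matrices. For $\omega^n = 1$, let $\Delta_\omega(t)$ be the torsion of $N$ for the representation $\Phi(\gamma) = t^{\phi(\gamma)}\omega^{\psi(\gamma)}\rho_\eps(\gamma)$. By Shapiro's lemma, the torsion of the $n$-fold cyclic cover of $N$ is $\prod_\omega \Delta_\omega$. The exterior $M_n$ is obtained from this cover by filling in a solid torus with core $c$. Hence, as in \cite{HLN}, the torsion polynomial of $K_n$ is
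\begin{equation} \label{eq:factor}
\T(t) \doteq \frac{\prod_{\omega^n=1}\Delta_\omega(t)}{1 - (\lambda+\lambda^{-1})t^2 + t^4}.
\end{equation}

We compute $\Delta_\omega$ from Lemma \ref{lem:presentation} by Fox calculus \cite{Wad}. It is the determinant of the Fox matrix with the columns of $x_1$ deleted, divided by $\delta = \det(I-\Phi(x_1)) = 1-st+t^2$. The Fox matrix takes the values of a crossed homomorphism $f$ on the generators to its values on the relators. Such an $f$ defines an affine action $\gamma \cdot p = \Phi(\gamma)p + f(\gamma)$ of the free group. A conjugate $z$ of one of the $x_e,y_e$ has a unique fixed point $p(z)$, and $f(z) = (I-\Phi(z))p(z)$. The value of $f$ on a relator $z_1z_2^{-1}$ is $(I-\Phi(z_1))(p(z_1)-p(z_2))$.

Put $q_e = p(y_e) - p(x_e)$. Using $p(\gamma z\gamma^{-1}) = \gamma\cdot p(z)$, we find $p(\nu_e) - p(\mu_e) = P_eq_e$ and $p(\nu_e') - p(\mu_e') = Q_eq_e$, where
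\begin{align*}
P_1 &= I + g_1 - ty_1, & Q_1 &= I - t(x_1+y_1),\\
P_2 &= I + g_2 - t(y_2 + y_2x_2y_2^{-1}) + t^2y_2x_2, & Q_2 &= I - t(x_2+y_2) + t^2(x_2y_2+y_2x_2).
\end{align*}
Now set $f(x_1) = 0$. Take $q_1$, $q_2$, $p(x_2)$, $f(\alpha)$ as inputs, and take the four differences $p(z_1)-p(z_2)$ as outputs. These changes of basis contribute $\delta^{-3}\delta^{4}$ to the determinant, which cancels the denominator $\delta$. Subtracting the first output from the second, and the third from the fourth, gives $Q_1q_1 - Q_2q_2$ and $\omega\alpha P_1q_1 - P_2q_2$. The first output involves $p(x_2)$ with coefficient $-I$ and does not involve $f(\alpha)$, while the third involves $f(\alpha)$ with coefficient $I$. Therefore
\[
\Delta_\omega(t) \doteq \det\begin{pmatrix} Q_1 & Q_2 \\ \omega\alpha P_1 & P_2 \end{pmatrix},
\]
and the right side is a polynomial in $t$ of degree at most $6$.

Let $L = I - \omega\alpha = \diag(k_+,k_-)$, where $k_\pm = 1-\omega a^{\pm1}$, and write $\mu'$ for $\mu_1' = \mu_2'$. Recall that $g_e = \mu_e^{-1}\mu'$ and $\alpha\mu_1 = \mu_2\alpha$. The constant term of the determinant is
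\[
\det\big(I+g_2 - \omega\alpha(I+g_1)\big) = \det(\mu_2L + L\mu').
\]
Since $y_1 = g_1x_1$ and $y_2x_2 = g_2x_2y_2$, its coefficient of $t^6$ is
\[
\det\begin{pmatrix} I+g_1^{-1} & I+g_2^{-1} \\ \omega\alpha & I \end{pmatrix} = \det\big(I+g_1^{-1} - \omega(I+g_2^{-1})\alpha\big) = \det(\mu'L + L\mu_1).
\]
Multiplying out the matrices gives $\det\big(E(\chi)L + LE(\chi')\big) = R_\omega(\chi/\chi')$, where
\begin{equation} \label{eq:R}
R_\omega(z) = 2(1+D)k_+k_- + (1-D)\big(k_+^2z + k_-^2z^{-1}\big).
\end{equation}
So the two extreme coefficients are $R_\omega(\chi_2)$ and $R_\omega(\chi_1^{-1})$.

The constants $k_+$ and $k_-$ never vanish together, since $a^2 \neq 1$, and each vanishes for exactly one $\omega$. By Lemma \ref{lem:branch}, $R_\omega(\chi_2)$ has order $-2$ if $k_+ \neq 0$, and order $2$ if $k_+ = 0$. The same holds for $R_\omega(\chi_1^{-1})$ with $k_-$ in place of $k_+$. In particular every $\Delta_\omega$ has degree exactly $6$. By \eqref{eq:factor}, $\T$ has degree $6n-4$, and its leading coefficient has order $-2(n-1)+2 = -(2n-4)$.
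\end{proof}

We now construct the Seifert surface. The strings of $T_1$ are parallel, across two disjoint disks in $B_1$, to a pair $\beta \subseteq \Sigma$ of arcs of slope $1/3$. We take $\beta$ in minimal position with $A$, so that $|\beta\cap A| = 6$. Because $1/3$ and $2/5$ are Farey neighbors, a homeomorphism of $B_2$ takes $T_2$ to a pair of horizontal strings and $\beta$ to the two vertical arcs joining their ends. So $T_2 \cup \beta$ bounds a band in $B_2$. The union of this band with the two disks is a disk $\Fb$ which is bounded by $\Kb$ and meets $A$ in six points. Let $F_n$ be its preimage, a Seifert surface for $K_n$.

\begin{lem} \label{lem:surface}
The knot $K_n$ has genus $(3n-1)/2$. The surface $F_n$ is incompressible and has genus $(5n-5)/2$.
\end{lem}

\begin{proof}
The diagram of $K_n$ formed from the tangles above has $7n$ crossings and $4n+2$ Seifert circles: two run around the whole diagram, and two more lie in each tangle. Hence $g(K_n) \leq (3n-1)/2$. The degree of a torsion polynomial is at most $4g(K_n)-2$ \cite{FK, DFJ}, so Proposition \ref{prop:torsion} gives equality.

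A disk bounded by $\Kb$ and meeting $A$ transversely in $b$ points lifts to a Seifert surface of Euler characteristic $n-b(n-1)$. Taking $b = 6$ gives the genus of $F_n$. For any such disk we must have $n-b(n-1) \leq 2-3n$, and so $b > 4$. Also $b$ is even, since the linking number is $2$. Thus $b \geq 6$.

Suppose that $F_n$ is compressible. By the equivariant loop theorem \cite{MY}, it has a compressing disk which is equal to or disjoint from each of its translates. Either this disk misses the axis and has trivial stabilizer, or it is invariant and, $n$ being odd, meets the axis in a single point. Its image is thus an embedded disk meeting $A$ at most once, with interior disjoint from $\Fb$. The boundary of the image bounds a subdisk of $\Fb$. This subdisk contains at least two points of $A$, since otherwise its preimage would be a union of disks. Exchanging the subdisk for the image of the compressing disk produces a disk with $b \leq 5$, a contradiction.
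\end{proof}

For the next lemma, let $\mathcal{B}$ be the Bruhat--Tits tree of $\C((\eps))$. An element $\gamma$ acts on it through $\rho_\eps$ with translation length $\ell(\gamma) = 2\max\{0,-\ord\tr\rho_\eps(\gamma)\}$. We refer to the fixed subtree of an elliptic element as its axis. If the axes of $\gamma$ and $\gamma'$ meet, then $\ell(\gamma\gamma') \leq \ell(\gamma)+\ell(\gamma')$. If they are at distance $d > 0$, then $\ell(\gamma\gamma') = \ell(\gamma)+\ell(\gamma')+2d$. See \cite[\S 1]{CM}.

\begin{lem} \label{lem:dual}
There is an equivariant map from the universal cover of $M_n$ to $\mathcal{B}$ for which the preimage of the midpoints of the edges covers two parallel copies of $F_n$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:branch}, the meridians of $\Kb$ have translation length $2$, and
\[
\ell(c) = 12, \qquad \ell(x_1^{-1}y_1) = 4, \qquad \ell(x_2^{-1}y_2) = 0.
\]
Let $W$ be $N$, one of the $H_e$, or a page. A \emph{chamber} of $W$ is a component of the complement of the preimage of $\Fb \cap W$ in the universal cover of $W$. A \emph{labeling} of $W$ is an equivariant assignment of a vertex of $\mathcal{B}$ to each chamber, such that adjacent chambers receive vertices at distance at most $2$. We will construct a labeling of $N$. We use the fact that a basis of the free group $\langle x,y\rangle$ which consists of a conjugate of $x$ and a conjugate of $y$ is simultaneously conjugate to $\{x,y\}$.

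The two disks cut $H_1$ into a ball, and the dual basis of $\pi_1(H_1)$ consists of two meridians. So the dual tree of the disks is the Cayley graph of $\langle x_1,y_1\rangle$. The axes of $x_1$ and $y_1$ meet, since $\ell(x_1^{-1}y_1) = \ell(x_1)+\ell(y_1)$. A vertex on both axes is moved a distance $2$ by each generator, and this gives a labeling of $H_1$.

The band cuts $H_2$ into a solid torus. Positive meridians of the two strings cross the band once each, in the same direction, and can be chosen to form a basis whose ratio is the core of the solid torus. So the dual tree has a vertex with stabilizer $\langle x_2^{-1}y_2\rangle$, and every edge is a translate of the edge from this vertex to its image under $x_2$. The elliptic element $x_2^{-1}y_2$ fixes a vertex on the axis of $x_2$, since otherwise $\ell(y_2) > \ell(x_2)$. This vertex gives a labeling of $H_2$.

Next we claim that a page has at most one labeling. Let $\mu,\nu$ be its generators, with $\mu\nu = c$. The arcs $\beta$ meet the page in one arc from each puncture to $A$ and two parallel arcs from $A$ to itself which separate the punctures. So there are three orbits of chambers. They have representatives $C_\mu,C_0,C_\nu$ such that $C_0$ is adjacent to $C_\mu$ and $C_\nu$, while $C_\mu$ is adjacent to $\mu C_\mu$ and $C_\nu$ is adjacent to $\nu C_\nu$. Since $\ell(\mu) = \ell(\nu) = 2$, the labels of $C_\mu$ and $C_\nu$ lie on the axes of $\mu$ and $\nu$. Since $\ell(\mu\nu) = 12$, these axes are at distance $4$. The three labels must therefore be the endpoints and the midpoint of the segment joining the axes. This proves the claim.

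The universal cover of $N$ is a union of copies of the universal covers of $H_1$ and $H_2$, glued along lifts of the pages. By the claim, the translates of our two labelings agree along every such lift, so they define a labeling of $N$. Hence $\pi_1(N\setminus\Fb)$ fixes a vertex $q$ which is moved a distance at most $2$ by a meridian crossing $\Fb$ once. This distance is exactly $2$, as it is at least the translation length.

Every loop in $M_n \setminus F_n$ can be pushed off the axis, so $\pi_1(M_n\setminus F_n)$ also fixes $q$. Map each lift of the complement of a collar $F_n \times [0,1]$ to the corresponding translate of $q$, and map each lift of the collar onto the segment of length $2$ between the labels of its two sides. This is the required map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Hyperbolicity and the genus of $K_n$ are given by Proposition \ref{prop:canonical} and Lemma \ref{lem:surface}. Take $n$ and $\zeta_n$ as in Proposition \ref{prop:canonical}, and let $X_0$ be the resulting canonical component. The branch of $Y(\zeta_n)$ from Lemma \ref{lem:branch} determines an embedding $\C(X_0) \to \C((\eps))$ which sends the trace of a meridian to $1/\eps$. It therefore defines an ideal point $x$ of $X_0$, and identifies $\C((\eps))$ with the completion of $\C(X_0)$ at $x$.

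The representation $\rho_\eps$ is absolutely irreducible and has the same character as the tautological representation of $X_0$. So the two are conjugate over $\C((\eps))$, and $\mathcal{B}$ is the tree associated to $x$. Lemmas \ref{lem:surface} and \ref{lem:dual} now give (1). The torsion polynomial of $\rho_\eps$ is the image of $\T_{K_n}^{X_0}$ under the embedding, and $6n-4 = 4g(K_n)-2$. Thus Proposition \ref{prop:torsion} gives (2).
\end{proof}

\begin{rem}
Both $Y$ and $\zeta$ are invariant under $s \mapsto -s$, which exchanges the two lifts of the holonomy. So the knots in Theorem \ref{thm:main} have a single canonical component. This contrasts with the freely $2$-periodic knots of \cite{BR}, which have two.
\end{rem}

\section{Poles of the torsion polynomial}

The proof of Theorem \ref{thm:bound} starts, as Kitayama's does, by cutting the exterior along the Seifert surface. The additional step is to keep track of the two elementary divisors of the stable letter.

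\begin{proof}[Proof of Theorem \ref{thm:bound}]
Let $\rho$ be the tautological representation, let $\mathcal{O}$ be the valuation ring at $x$, and let $\eps$ be a uniformizer. Write $h = g(F)$, and let $W$ be the knot exterior cut along $F$. Since $\chi(W) = 1-2h$, a spine of $W$ gives a presentation of $\pi_1(W)$ with $2h$ more generators than relators. We obtain a presentation of the knot group of deficiency one by adding a stable letter $m$ and relators $mb_jm^{-1}(b_j')^{-1}$ for $1 \leq j \leq 2h$, where $b_j,b_j' \in \pi_1(W)$.

By hypothesis $\pi_1(W)$ fixes a vertex of the tree which $m$ moves a distance $2d \leq k$. After conjugating $\rho$ we may assume that $\rho(\pi_1(W)) \subseteq \SL{2}{\mathcal{O}}$ and
\[
\rho(m) = U\diag(\eps^{-d},\eps^{d})\,U', \qquad U,U' \in \SL{2}{\mathcal{O}}.
\]
Let $G(t) = \sum_j G_jt^j$ be the determinant of the Fox matrix with the columns of $m$ deleted. By \cite[\S 2]{DFJ},
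\[
J(t) = \frac{G(t)}{1 - \tr\rho(m)\,t + t^2}
\]
equals $t^l\,\T_K^{X_0}(t)$ for some integer $l$.

The rows of the Fox matrix coming from the relators of $W$ have entries in $\mathcal{O}$. Each of the other $2h$ pairs of rows has the form $t\rho(m)V - V'$, where $V$ and $V'$ have entries in $\mathcal{O}$. Multiply each such pair on the left by $U^{-1}$. Then the coefficient of $t$ has entries in $\eps^{-d}\mathcal{O}$ in $2h$ of these rows, and entries in $\eps^{d}\mathcal{O}$ in the other $2h$. Expanding the determinant, we see that $G_j = 0$ unless $0 \leq j \leq 4h$, and that
\[
\ord G_j \geq -dj, \qquad \ord G_{4h-j} \geq -dj.
\]

Since $J$ is a Laurent polynomial, its coefficients $J_j$ vanish unless $0 \leq j \leq 4h-2$. We have $\ord\tr\rho(m) \geq -d$, so the coefficient of $t^j$ in the power series $(1-\tr\rho(m)\,t+t^2)^{-1}$ has order at least $-dj$. Expanding $J$ in powers of $t$, and then in powers of $t^{-1}$, gives
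\[
\ord J_j \geq -dj, \qquad \ord J_j \geq -d(4h-2-j).
\]
By symmetry, the coefficient of $t^i$ in $\T_K^{X_0}$ equals both $J_{l-|i|}$ and $J_{l+|i|}$. Its order is therefore at least $-d(l-|i|)$ and at least $-d(4h-2-l-|i|)$. The average of these two bounds is $-d(2h-1-|i|)$, and $d \leq k/2$.
\end{proof}

We end with two illustrations.

\begin{exmp} \label{ex:sharp}
In Theorem \ref{thm:main} we have $k = 2$ and $2g(F_n)-1 = 5n-6$, and the leading coefficient is that of $t^{3n-2}$. Theorem \ref{thm:bound} allows a pole of order $(5n-6)-(3n-2) = 2n-4$, which is exactly what occurs.
\end{exmp}

\begin{exmp}
The first knot in the family is the Montesinos knot
\[
K_3 = M\big(\tfrac13,-\tfrac25,\tfrac13,-\tfrac25,\tfrac13,-\tfrac25\big),
\]
which has genus $4$. The surface $F_3$ has genus $5$. Here $a$ is a primitive cube root of unity, and $\chi_1 = a^2\chi_2$. In \eqref{eq:R}, the two values $\omega = a^{\pm1}$ together contribute $9(1-D)^2$, and $\omega = 1$ contributes
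\[
6(1+D) - 3(1-D)\big(a\chi_2 + a^{-1}\chi_2^{-1}\big).
\]
Using \eqref{eq:vr}, the leading coefficient of the torsion polynomial along $Y(a^2)$ is, up to a root of unity,
\[
27\,(1-D)^2\,(v_1+v_2+2-2D).
\]
Along the branch of Lemma \ref{lem:branch} we have $D \to 0$ and $\eps^2(v_1+v_2) \to (1-\theta^2)(1+\theta)$, where $\theta = a^{-2}$. This limit is nonzero, so the leading coefficient has a double pole at an ideal point giving $F_3$.
\end{exmp}

\end{document}
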